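\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\title[Initial $\gamma$-coefficients of smooth Gorenstein polytopes]
{Positivity of the initial $\gamma$-coefficients of all smooth Gorenstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Ohsugi and Tsuchiya conjectured that the $h^*$-polynomial of a smooth
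Gorenstein polytope is always $\gamma$-positive. Now that Gal's conjecture
is proved, this would follow if such polytopes had flag unimodular
triangulations, but they are not even known to have the integer
decomposition property. In this paper, we prove an initial range of the
conjectured inequalities with no additional hypothesis. For every
$d$-dimensional smooth Gorenstein polytope other than the unimodular
simplex, $\gamma_j>0$ for $j\le c\,d^{1/4}/\log d$, where $c>0$ is an
absolute constant. For the polar dual of every smooth Fano polytope, this
holds for $j\le c\sqrt d/\log d$. Consequently, for each $j$, at most
finitely many smooth Gorenstein polytopes, over all dimensions, have
$\gamma_j<0$. The proof rests on a new lower bound for the growth of the
Ehrhart polynomial. We also show that the $h^*$-polynomial of a smooth
Gorenstein polytope need not be log-concave.
\end{abstract}

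\maketitle

\section{Introduction}

For a $d$-dimensional lattice polytope $P$, let $L_P(k)$ be the number of
lattice points in $kP$. The $h^*$-polynomial $h^*(P;t)=\sum_jh_j^*t^j$ is
defined by
\[
\sum_{k\ge0}L_P(k)t^k=\frac{h^*(P;t)}{(1-t)^{d+1}}.
\]
When $P$ is Gorenstein of index $r$, this polynomial is palindromic of
degree $s=d+1-r$, and its \emph{$\gamma$-coefficients} are determined by
\[
h^*(P;t)=\sum_{j=0}^{\lfloor s/2\rfloor}\gamma_jt^j(1+t)^{s-2j}.
\]
It is \emph{$\gamma$-positive} if none of them is negative. In general many
of them can be negative. For example, the reflexive simplex
$\conv(e_1,\ldots,e_d,-e_1-\cdots-e_d)$ has
$\gamma_j=(-1)^j\binom{d-j}{j}$. Ohsugi and Tsuchiya predicted that
smoothness rules this out.

\begin{Conjecture}[{\cite[Conjecture~1.1]{OT}}]\label{conj:OT}
If $P$ is smooth and Gorenstein, then $h^*(P;t)$ is $\gamma$-positive.
\end{Conjecture}

They proved the conjecture for polar duals of pseudo-symmetric smooth Fano
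polytopes, whose $h^*$-polynomials they showed to be real-rooted. Since
then, Choi \cite{Choi} has proved Gal's conjecture \cite{Gal}. From this,
Liu and Tang \cite{LiuTang} deduced $\gamma$-positivity for every
Gorenstein polytope with a flag unimodular triangulation, which settles a
conjecture of Ferroni and Higashitani \cite{FH}. Corey and Payne
\cite{CoreyPayne} constructed such triangulations for all smooth reflexive
polytopes of dimension at most nine.

In arbitrary dimension, this approach meets a serious obstacle. A
unimodular triangulation implies the integer decomposition property, and
Oda's question whether every smooth polytope has this property is open. By
the wedge construction \cite{HaaseMelnikov}, the question is no easier for
smooth reflexive polytopes; see \cite{Tu}. The unimodality theorem of
Adiprasito, Papadakis and Petrotou \cite{APP} also assumes the integer
decomposition property. To our knowledge, even the inequality
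$\gamma_2\ge0$ was not known for smooth reflexive polytopes of large
dimension.

The purpose of this paper is to prove inequalities that hold for all smooth
Gorenstein polytopes, independently of Oda's question. Throughout, $\log$ is
the natural logarithm. Our main result is the following.

\begin{Theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $P$ be
a smooth Gorenstein polytope of dimension $d\ge2$ that is not a unimodular
simplex. Then
\[
\gamma_j>0\qquad\text{for }0\le j\le\frac{c\,d^{1/4}}{\log d}.
\]
If $P$ has lattice width at least two, in particular if $P$ is the polar
dual of a smooth Fano polytope, then
\[
\gamma_j>0\qquad\text{for }0\le j\le\frac{c\sqrt d}{\log d}.
\]
More precisely, in these ranges both $\gamma_j$ and $h_j^*$ lie between
$\frac12L_P(j)$ and $\frac32L_P(j)$. For $j\ge1$ in these ranges, we also
have $\gamma_j\ge3d\,\gamma_{j-1}$ and $h_j^*\ge3d\,h_{j-1}^*$.
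\end{Theorem}

\begin{Corollary}\label{cor:finite}
Fix $j\ge0$. Up to lattice equivalence, and over all dimensions, only
finitely many smooth Gorenstein polytopes with $s\ge2j$ have
$\gamma_j\le0$.
\end{Corollary}

We do not prove Conjecture~\ref{conj:OT} in full. Our method does not reach
the remaining coefficients. Moreover, the constant $c$ that it gives is very
small, so Theorem~\ref{thm:main} is a statement about high dimensions.

Theorem~\ref{thm:main} is deduced from a bound on the growth of $L_P(k)$.
The nonnegativity of the $h^*$-coefficients \cite{Stanley} gives
$L_P(k)\ge(1+d/k)L_P(k-1)$ for every lattice polytope. For our purpose the
ratio must exceed a constant multiple of $d$, so this bound falls short by a
factor of order $k$. We show that for smooth polytopes of width at least two
with at most $3d$ facets, $d/k$ can essentially be replaced by its square.

\begin{Theorem}\label{thm:growth}
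There are absolute constants $c_1>0$ and $d_0$ such that the following hold
for every smooth polytope $P$ of dimension $d\ge d_0$.
\begin{enumerate}
\item If $P$ has lattice width at least two and at most $3d$ facets, then
\[
\frac{L_P(k)}{L_P(k-1)}\ge\frac{c_1d^2}{(k\log d)^2}
\qquad(1\le k\le d^{1/2}).
\]
\item If $P$ is Gorenstein and is not a unimodular simplex, then
\[
\frac{L_P(k)}{L_P(k-1)}\ge\frac{c_1d^{3/2}}{(k\log d)^2}
\qquad(1\le k\le d^{1/3}).
\]
\end{enumerate}
\end{Theorem}

Smooth Gorenstein polytopes have at most $3d$ facets by a theorem of
Casagrande \cite{Casagrande}. Part (1) is optimal up to the factor
$(\log d)^2$. Indeed, the second dilate of the unimodular $d$-simplex, which
is Gorenstein for odd $d$, has ratio $(d+2k)(d+2k-1)/(2k(2k-1))$.

Our last result shows that the real-rootedness established in \cite{OT} does
not extend to the whole class in Conjecture~\ref{conj:OT}. Ferroni
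\cite[Theorem~1.4]{Ferroni} found Gorenstein polytopes with quadratic
triangulations whose $h^*$-polynomials are not log-concave. Those polytopes
are not smooth, but a modification of his construction is.

\begin{Theorem}\label{thm:not-log-concave}
There are infinitely many smooth Gorenstein polytopes of index four with
$(h_2^*)^2<h_1^*h_3^*$. In particular, their $h^*$-polynomials are not
real-rooted.
\end{Theorem}

To prove Theorem~\ref{thm:growth}, we realize $P$ as a section of a simplex
through its barycenter and distinguish two cases. If many coordinates become
large somewhere on $P$, then smoothness provides lattice points at which two
of them are large simultaneously, and a weighted count gives the bound.
Otherwise, short averages of vertices approximate a large section of a cube,
and Pl\"unnecke's inequality gives the bound. Both arguments use only
lattice points in the faces of $P$ of dimension at most two. This is how we
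avoid Oda's question.

The paper is organized as follows. Section~\ref{sec:prelim} reduces
positivity to growth and describes the Cayley structures of a smooth
polytope. Section~\ref{sec:edges} constructs the lattice points that we
need. Section~\ref{sec:growth} treats the two cases above. Finally,
Section~\ref{sec:applications} proves the theorems stated here and discusses
what remains open.

\section{Preliminaries and reduction}\label{sec:prelim}

We place a $d$-dimensional lattice polytope $P$ in $\RR^d\times\{1\}$, so
that $kP$ lies at height $k$, and put
\[
A_k=kP\cap\ZZ^{d+1},\qquad L(k)=L_P(k)=|A_k|.
\]
Thus $A_{k-1}+A_1\subseteq A_k$. We identify each affine function on $P$
with its linear extension to $\RR^{d+1}$.

Let $n$ be the number of facets of $P$. For $i\in[n]=\{1,\ldots,n\}$, let
$a_i$ be the lattice distance from the $i$-th facet. It is the primitive
integral affine function that vanishes on this facet and is nonnegative on
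$P$. For a vertex $v$, let $\sigma(v)=\{i:a_i(v)=0\}$. The polytope $P$ is
\emph{smooth} if, for every vertex $v$, the functions $a_i$ with
$i\in\sigma(v)$ identify $\ZZ^d\times\{1\}$ with $\ZZ^d$. The primitive edge
vectors $u_{v,i}$ at $v$ are then characterized by
\[
a_j(u_{v,i})=\delta_{ij}\qquad(i,j\in\sigma(v)),
\]
and $v+u_{v,i}\in P$.

The polytope $P$ is \emph{Gorenstein of index $r$} if there is a lattice
point at height $r$ at which every $a_i$ equals $1$. It is \emph{reflexive}
if this holds with $r=1$. Up to translation, the smooth reflexive polytopes
are the polar duals of the smooth Fano polytopes. The \emph{lattice width}
of $P$ is the minimum of $\max_Pf-\min_Pf$ over all nonconstant integral
affine functions $f$. A reflexive polytope has an interior lattice point, so
its lattice width is at least two.

If $P$ is smooth and Gorenstein of index $r$, then its toric variety is a
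Fano manifold of Picard number $n-d$ and pseudo-index at least $r$. Hence
\cite[Theorem~1]{Casagrande} gives the following.

\begin{Proposition}[Casagrande]\label{prop:Casagrande}
A smooth Gorenstein polytope of dimension $d$ and index $r$ with $n$ facets
satisfies $n\le3d$ and $(n-d)(r-1)\le d$.
\end{Proposition}

Unless such a polytope is a unimodular simplex, it follows that
\begin{equation}\label{eq:index}
r-1\le d/2,\qquad\text{and hence}\qquad s\ge d/2.
\end{equation}
This is immediate when $n-d\ge2$. When $n=d+1$, the polytope is the
$\ell$-th dilate of a unimodular simplex, where $\ell r=d+1$ and
$\ell\ge2$.

\subsection{From growth to positivity}

\begin{Lemma}\label{lem:reduction}
Let $P$ be a Gorenstein polytope of dimension $d\ge3$, and let
$0\le j\le s/2$. Suppose that $L(k)\ge9d\,L(k-1)$ for $1\le k\le j$. Then
$\gamma_j$ and $h_j^*$ lie between $\frac12L(j)$ and $\frac32L(j)$.
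\end{Lemma}

\begin{proof}
The coefficient of $t^l$ in $(1-t)(1+t)^{2l-1}$ is $1$ for $l=0$ and is $0$
for every other integer $l$. Applying this to each term of the
$\gamma$-expansion, we obtain
\[
\gamma_j=[t^j]\,h^*(P;t)(1-t)(1+t)^{2j-s-1}
=\sum_{i=0}^j\beta_iL(j-i),
\qquad
\beta_i=[t^i]\frac{(1-t)^{d+2}}{(1+t)^{s+1-2j}}.
\]
Here $\beta_0=1$. Since $(d+2)+(s+1-2j)\le2d+3\le3d$, we have
\[
|\beta_i|\le[t^i](1-t)^{-3d}\le(3d)^i.
\]
The hypothesis gives $L(j-i)\le(9d)^{-i}L(j)$, and therefore
\[
|\gamma_j-L(j)|\le L(j)\sum_{i\ge1}3^{-i}=\tfrac12L(j).
\]
The same estimate with $\beta_i=[t^i](1-t)^{d+1}$ applies to $h_j^*$.
\end{proof}

\subsection{Cayley sets}\label{sec:cayley}

From now on, $P$ is smooth. We call $I\subseteq[n]$ a \emph{Cayley set} if
\[
\sum_{i\in I}a_i=1\quad\text{on }P.
\]
A polytope of lattice width at least two has no Cayley set. If $P$ is
Gorenstein of index $r$, then every Cayley set has exactly $r$ elements, as
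one sees by evaluating at the point where all $a_i$ equal $1$.

Let $I_1,\ldots,I_q$ be all the Cayley sets, where possibly $q=0$. Put
\[
\kappa=\sum_{t=1}^q(|I_t|-1),\qquad
\nu=\min\{\kappa+1,\,n-d\},\qquad
N=[n]\setminus\bigcup_{t=1}^qI_t,\qquad
\mathcal B=I_1\times\cdots\times I_q.
\]
For $b=(b_1,\ldots,b_q)\in\mathcal B$, consider the face
\[
P_b=\{x\in P:a_i(x)=0\text{ for all }t\text{ and all }
i\in I_t\setminus\{b_t\}\}.
\]
When $q=0$, the set $\mathcal B$ has one element, $P_b=P$, and $\nu=1$.

Cayley sets correspond to projective bundle structures on the toric variety
of $P$, and the first two parts of the next lemma are standard in that
language; compare \cite{CDR}. We include a direct proof.

\begin{Lemma}\label{lem:cayley}
With the notation above, the following hold.
\begin{enumerate}
\item The sets $I_1,\ldots,I_q$ are pairwise disjoint.
\item The faces $P_b$ are nonempty, parallel, and of dimension $d-\kappa$.
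Every vertex of $P$ lies in one of them.
\item The matrix $\bigl(\max_{P_b}a_i\bigr)_{b\in\mathcal B,\,i\in N}$ has
rank at most $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At a vertex, exactly one function of each Cayley set equals $1$, and the
others vanish. Suppose that two Cayley sets $I$ and $I'$ share an index $i$,
and choose a vertex $v$ with $a_i(v)=1$. Then $I\setminus\{i\}$ and
$I'\setminus\{i\}$ are subsets of $\sigma(v)$ whose functions have the same
sum. By linear independence, $I=I'$. This proves (1).

For each vertex $v$, we can therefore write
\[
\sigma(v)=\tau\cup\bigcup_{t=1}^q(I_t\setminus\{b_t\})
\]
with $b\in\mathcal B$, $\tau\subseteq N$ and $|\tau|=d-\kappa$. We denote
this vertex by $v(b,\tau)$. Let $i\in I_t\setminus\{b_t\}$. At the point
$v+u_{v,i}\in P$, we have $a_i=1$, and hence $a_{b_t}=0$. This point lies on
$d$ facets, so it is a vertex. It has the same $\tau$, and $b_t$ is replaced
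by $i$. It follows that every $b\in\mathcal B$ occurs, and that the sets
$\tau$ occurring with $b$ do not depend on $b$. This proves (2). The common
direction space of the faces $P_b$ is
\[
U=\{u\in\RR^d\times\{0\}:a_i(u)=0\text{ for all }i\notin N\}.
\]

The normal cone of $P_b$ at $v(b,\tau)$ is spanned by the restrictions
$a_j|_U$ with $j\in\tau$, so it does not depend on $b$. Thus, for each
$i\in N$, there is a set $\tau(i)$ such that
\[
\max_{P_b}a_i=a_i\bigl(v(b,\tau(i))\bigr)\qquad(b\in\mathcal B).
\]
We bound the dimension of the span of these functions of $b$ in two ways.

First, on $P$, the function $a_i$ is a linear combination of $1$, the $a_j$
with $j\in\tau(i)$, and the $a_l$ with $l\notin N$. Hence
$b\mapsto a_i(v(b,\tau(i)))$ is a linear combination of $1$ and the
indicator functions of the conditions $b_t=l$. These span a space of
dimension $\kappa+1$.

Second, fix one of the sets $\tau$ and call it $\tau_0$. The functions $a_j$
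with $j\in\tau_0$ are coordinates on the affine hull of every $P_b$. On this
affine hull,
\begin{equation}\label{eq:fiber}
a_l-\sum_{j\in\tau_0}t_{lj}a_j=\theta_l(b)
\qquad(l\in N\setminus\tau_0),
\end{equation}
where the $\theta_l(b)$ are constants and the $t_{lj}$ do not depend on $b$.
For any $\tau$, the vector $(a_i(v(b,\tau)))_{i\in N}$ is the unique
solution of \eqref{eq:fiber} together with the equations $a_j=0$ for
$j\in\tau$. It therefore depends linearly on
$(\theta_l(b))_{l\in N\setminus\tau_0}$. Since
$|N\setminus\tau_0|=n-d-q$, this proves (3).
\end{proof}

Cayley sets force growth by themselves.

\begin{Lemma}\label{lem:cayley-growth}
For every $k\ge1$,
\[
\frac{L(k)}{L(k-1)}\ge\prod_{t=1}^q\left(1+\frac{|I_t|-1}{k}\right).
\]
\end{Lemma}

\begin{proof}
Choose a vertex $p_b$ of each $P_b$. For $y\in A_k$, we have
$\sum_{b\in\mathcal B}\prod_ta_{b_t}(y)=k^q$. Keeping, for each $b$, only
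the points $y\in A_{k-1}+p_b$, we obtain
\[
\begin{aligned}
k^qL(k)
=\sum_{b\in\mathcal B}\sum_{y\in A_k}\prod_{t=1}^qa_{b_t}(y)
&\ge\sum_{x\in A_{k-1}}\sum_{b\in\mathcal B}
\prod_{t=1}^q\bigl(a_{b_t}(x)+1\bigr)\\
&=L(k-1)\prod_{t=1}^q(k-1+|I_t|).
\end{aligned}
\]
Dividing by $k^qL(k-1)$ gives the result.
\end{proof}

\section{Lattice points near an edge}\label{sec:edges}

We first show that an edge of a smooth polytope either runs in a Cayley
direction or is parallel to a lattice segment of length two in $P$.

\begin{Lemma}\label{lem:chord}
Let $b\in\mathcal B$, and let $u$ be a primitive direction vector of an edge
of $P_b$. Then there is a point $p\in A_1$ with $p-u\in P$ and $p+u\in P$.
\end{Lemma}

\begin{proof}
This is clear if the edge has lattice length at least two. Otherwise, its
endpoints are $v$ and $v'=v+u$, where $u=u_{v,i}$ for some $i\in\sigma(v)$.
Write
\[
\sigma(v)=J\cup\{i\},\qquad\sigma(v')=J\cup\{i'\}.
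\]
Smoothness at $v'$ gives $u_{v',i'}=-u$, so $a_{i'}(u)=-1$ and
$a_{i'}(v)=1$. Smoothness at $v$ then gives integers $c_j$ such that
\begin{equation}\label{eq:wall}
a_{i'}=1-a_i+\sum_{j\in J}c_ja_j\quad\text{on }P.
\end{equation}
Evaluating at $v+u_{v,j}\in P$ shows that $c_j\ge-1$.

If no $c_j$ were positive, then $\{i,i'\}\cup\{j:c_j=-1\}$ would be a Cayley
set. The function $a_i$ would then be constant on $P_b$, which contradicts
$a_i(u)=1$. Thus $c_j\ge1$ for some $j\in J$.

Consider the lattice points $x=v+u_{v,j}$ and $x'=v'+u_{v',j}$ of $P$. At
both of them, $a_j=1$ and $a_l=0$ for $l\in J\setminus\{j\}$. We have
$a_i(x)=0$. Since $a_{i'}(x')=0$, equation \eqref{eq:wall} gives
$a_i(x')=1+c_j$. Hence $x'=x+(1+c_j)u$, and $p=x+u$ has the required
property.
\end{proof}

The following rounding statement is the key consequence of smoothness.

\begin{Proposition}\label{prop:two-functions}
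Let $f$ and $g$ be affine functions that are nonnegative on $P$, and let
$b\in\mathcal B$. Then there is a point $p\in A_1$ such that
\[
f(p)g(p)\ge\frac3{16}\,\max_{P_b}f\,\max_{P_b}g.
\]
\end{Proposition}

\begin{proof}
Let $z$ maximize $fg$ on $P_b$. By considering the midpoint of a maximizer
of $f$ and a maximizer of $g$, we see that
\[
f(z)g(z)\ge\frac14\,\max_{P_b}f\,\max_{P_b}g.
\]
It is therefore enough to find $p\in A_1$ with
$f(p)g(p)\ge\frac34f(z)g(z)$. We may assume that $f(z)g(z)>0$, and we
rescale so that $f(z)=g(z)=1$.

Differentiating $fg$ along segments starting at $z$ shows that $f+g\le2$ on
$P_b$. Thus $F=P_b\cap\{f+g=2\}$ is a face of $P_b$. Every vertex of the
nonempty polytope $F\cap\{f=1\}$ is a vertex of $F$ or lies on an edge of
$F$. We replace $z$ by such a point. If $z$ is a vertex of $F$, we take
$p=z$.

Otherwise, let $u$ be a primitive direction vector of the edge containing
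$z$, and put $\lambda=f(u)=-g(u)$. Suppose that $|\lambda|\le1$. The edge
contains a lattice point $p=z+tu$ with $|t|\le\frac12$, and
\[
f(p)g(p)=1-\lambda^2t^2\ge\frac34.
\]
Suppose instead that $|\lambda|>1$, and take $p$ as in
Lemma~\ref{lem:chord}. Since $f$ and $g$ are nonnegative at $p-u$ and $p+u$,
we have $f(p)\ge|\lambda|$ and $g(p)\ge|\lambda|$. Hence $f(p)g(p)>1$.
\end{proof}

\section{Growth of the Ehrhart polynomial}\label{sec:growth}

Let $z$ be the analytic center of $P$, that is, the interior point
maximizing $\sum_i\log a_i$. The derivative of this function vanishes at
$z$, so $\sum_ia_i/a_i(z)$ is constant on $P$, with value $n$. Define
\[
\alpha_i=\frac{a_i}{n\,a_i(z)},\qquad W_i=\max_P\alpha_i.
\]
Then
\begin{equation}\label{eq:simplex}
\alpha_i(z)=\frac1n,
\qquad\text{and}\qquad
\alpha_i(x)\ge0,\quad\sum_{i=1}^n\alpha_i(x)=k\quad(x\in kP).
\end{equation}
We give one growth estimate for the case where many $W_i$ are large and
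another for the case where many are small.

\subsection{Many large coordinates}

\begin{Proposition}\label{prop:large}
Let $T>0$, and let $S\subseteq N$ be such that $W_i\ge1/T$ for all
$i\in S$. Then, for every $k\ge1$,
\[
\frac{L(k)}{L(k-1)}\ge\frac{3|S|^2}{16\,\nu\,T^2k^2}.
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:cayley}(2), for each $i\in S$ we can choose
$b(i)\in\mathcal B$ with $\max_{P_{b(i)}}\alpha_i=W_i$. Define a matrix
$H=(H_{ij})_{i,j\in S}$ by
\[
H_{ij}=\frac1{W_j}\max_{P_{b(i)}}\alpha_j.
\]
Its entries lie in $[0,1]$, its diagonal entries equal $1$, and its rank is
at most $\nu$ by Lemma~\ref{lem:cayley}(3).

We use the standard comparison between trace and rank; compare \cite{Alon}.
The trace of $H$ is at most the sum of its singular values, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trace}
|S|^2=(\tr H)^2\le\rank(H)\sum_{i,j}H_{ij}^2\le\nu\sum_{i,j}H_{ij}.
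\end{equation}

By Proposition~\ref{prop:two-functions}, for all $i,j\in S$ there is a point
$p_{ij}\in A_1$ with
\[
\alpha_i(p_{ij})\,\alpha_j(p_{ij})
\ge\frac3{16}W_iW_jH_{ij}\ge\frac{3H_{ij}}{16T^2}.
\]
By \eqref{eq:simplex}, the same lower bound holds for $\alpha_i\alpha_j$ at
each of the $L(k-1)$ points of $A_{k-1}+p_{ij}\subseteq A_k$. Therefore
\[
k^2L(k)
=\sum_{y\in A_k}\Bigl(\sum_{i=1}^n\alpha_i(y)\Bigr)^2
\ge\sum_{i,j\in S}\sum_{y\in A_k}\alpha_i(y)\alpha_j(y)
\ge\frac{3L(k-1)}{16T^2}\sum_{i,j\in S}H_{ij}.
\]
The result now follows from \eqref{eq:trace}.
\end{proof}

\subsection{Many small coordinates}

We use two known results. The first is due to Pl\"unnecke
\cite{Plunnecke}; see \cite{Petridis} for a short proof. For a finite set
$B$, let $B^{(h)}$ be the set of sums of $h$ elements of $B$, with
repetitions allowed.

\begin{Proposition}[Pl\"unnecke]\label{prop:Plunnecke}
Let $A$ and $B$ be nonempty finite subsets of an abelian group with
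$|A+B|\le K|A|$, and let $h\ge1$. Then some nonempty subset
$A'\subseteq A$ satisfies $|A'+B^{(h)}|\le K^h|A'|$.
\end{Proposition}

The second concerns central sections of the cube \cite{Vaaler} and of the
crosspolytope \cite{MeyerPajor}.

\begin{Proposition}[Vaaler, Meyer--Pajor]\label{prop:sections}
For every $m$-dimensional linear subspace $V$ of $\RR^n$,
\[
\vol_m\{x\in V:\|x\|_\infty\le1\}\ge2^m,
\qquad
\vol_m\{x\in V:\|x\|_1\le1\}\le\frac{2^m}{m!}.
\]
\end{Proposition}

\begin{Proposition}\label{prop:small}
Assume that $n\le3d$. Let $T>0$, and let $R\subseteq[n]$ be such that
$W_i\le1/T$ for all $i\in R$. Suppose that the subspace
\[
E=\{u\in\RR^d\times\{0\}:a_i(u)=0\text{ for all }i\notin R\}
\]
has dimension $m\ge d/4$. If $k$ and $h$ are positive integers with
\[
h\ge400k\qquad\text{and}\qquad h\ge32\cdot10^4\,\frac nT,
\]
then
\[
\frac{L(k)}{L(k-1)}\ge\exp\left(\frac d{4h}\right).
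\]
\end{Proposition}

\begin{proof}
For $x\in\RR^{d+1}$, write $\|x\|=\sum_{i\in R}|\alpha_i(x)|$. This is a
seminorm, and it restricts to a norm on $E$. By \eqref{eq:simplex}, the set
\[
Z=\{z+u:u\in E,\ |\alpha_i(u)|\le1/n\text{ for all }i\}
\]
is contained in $P$, and $\alpha_i\le2/n$ on $Z$.

We first find many well-separated points in $Z$. Let $X\subseteq Z$ be a
maximal set with $\|x-x'\|>1/100$ for all distinct $x,x'\in X$. Then the
closed balls of radius $1/100$ in $z+E$ centered at the points of $X$ cover
$Z$. We embed $E$ in $\RR^n$ by $(\alpha_1,\ldots,\alpha_n)$ and compare
volumes. Proposition~\ref{prop:sections} gives
\begin{equation}\label{eq:packing}
|X|\ge\frac{(2/n)^m}{(2/100)^m/m!}
\ge\left(\frac{100m}{en}\right)^m
\ge\left(\frac{100}{12e}\right)^m
\ge e^{d/4},
\end{equation}
since $m/n\ge1/12$ and $100/12>e^2$.

Next, we approximate each $x\in X$ by an average of $h$ vertices, following
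Maurey's empirical method \cite{Pisier}. Write $x$ as the expectation of a
random vertex $v$ of $P$, and let $v_1,\ldots,v_h$ be independent copies of
$v$. For $i\in R$,
\[
\operatorname{Var}\alpha_i(v)\le\mathbb E\,\alpha_i(v)^2
\le W_i\,\alpha_i(x)\le\frac2{nT}.
\]
Hence
\[
\mathbb E\left\|\frac{v_1+\cdots+v_h}{h}-x\right\|
\le n\sqrt{\frac2{nTh}}=\sqrt{\frac{2n}{Th}}\le\frac1{400}.
\]
Thus there is a point $y(x)\in A_1^{(h)}$ with $\|y(x)-hx\|\le h/400$. For
distinct $x,x'\in X$, it follows that
\[
\|y(x)-y(x')\|>\frac h{100}-\frac{2h}{400}=\frac h{200}\ge2k.
\]
On the other hand, any two points of $A_{k-1}$ are at distance at most
$2(k-1)$ by \eqref{eq:simplex}. The sets $A_{k-1}+y(x)$ with $x\in X$ are
therefore pairwise disjoint.

Finally, put $K=L(k)/L(k-1)$. Since $A_{k-1}+A_1\subseteq A_k$,
Proposition~\ref{prop:Plunnecke} gives a nonempty set
$A'\subseteq A_{k-1}$ such that
\[
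|X|\,|A'|\le|A'+A_1^{(h)}|\le K^h|A'|.
\]
Together with \eqref{eq:packing}, this gives $K^h\ge e^{d/4}$.
\end{proof}

We now combine the two estimates. Recall the numbers $\kappa$ and $\nu$ from
Section~\ref{sec:cayley}.

\begin{Theorem}\label{thm:general-growth}
There are absolute constants $c_0\in(0,1)$ and $d_0\ge3$ with the following
property. Let $P$ be a smooth polytope of dimension $d\ge d_0$ with
$n\le3d$ and $\kappa\le d/2$. Then
\[
\frac{L(k)}{L(k-1)}\ge\frac{c_0d^2}{\nu\,(k\log d)^2}
\qquad(1\le k\le\sqrt d).
\]
\end{Theorem}

\begin{proof}
Put
\[
T=8\cdot10^6\log d,\qquad
h=\left\lceil\frac n{25\log d}\right\rceil,\qquad
S=\{i\in N:W_i\ge1/T\}.
\]
Then $h\ge32\cdot10^4\,n/T$. Since $d<n\le3d$, we can choose $d_0$ so that
\[
400\sqrt d\le h\le\frac d{8\log d}\qquad(d\ge d_0).
\]

If $|S|\ge d/4$, then Proposition~\ref{prop:large} gives the result with
$c_0=10^{-16}$. If $|S|<d/4$, let $R=N\setminus S$. By
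Lemma~\ref{lem:cayley}(2), the subspace $E$ in Proposition~\ref{prop:small}
has dimension at least $d-\kappa-|S|\ge d/4$. That proposition gives the
stronger bound $L(k)/L(k-1)\ge d^2$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The initial \texorpdfstring{$\gamma$}{gamma}-coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We take $d_0$ as in Theorem~\ref{thm:general-growth} and $c_1=c_0/16$. If
$P$ has lattice width at least two, then $\kappa=0$ and $\nu=1$. Thus (1) is
a special case of Theorem~\ref{thm:general-growth}.

For (2), let $r$ be the index of $P$, so that $\kappa=q(r-1)$. Whenever
$1\le l\le q$, Lemma~\ref{lem:cayley-growth} and the inequality
$\binom ql\ge(q/l)^l$ give
\begin{equation}\label{eq:cayley-power}
\frac{L(k)}{L(k-1)}\ge\left(1+\frac{r-1}k\right)^q
\ge\binom ql\left(\frac{r-1}k\right)^l
\ge\left(\frac\kappa{lk}\right)^l.
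\end{equation}
We distinguish three cases.

Suppose that $\kappa>d/2$. Then $q\ge2$ by \eqref{eq:index}, and
\eqref{eq:cayley-power} with $l=2$ gives the lower bound $d^2/(16k^2)$.

Suppose that $\kappa\ge6\sqrt d$ and $q\ge6$. Then \eqref{eq:cayley-power}
with $l=6$ gives the lower bound $d^3/k^6$. This is at least $d^{3/2}/k^2$
because $k\le d^{1/3}$.

In the remaining case, $\kappa\le d/2$, and we claim that $\nu\le7\sqrt d$.
If $\kappa<6\sqrt d$, this follows from $\nu\le\kappa+1$. Otherwise $q\le5$,
so $r-1=\kappa/q\ge\sqrt d$, and Proposition~\ref{prop:Casagrande} gives
$\nu\le n-d\le\sqrt d$. This proves the claim. Since $n\le3d$,
Theorem~\ref{thm:general-growth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<c\le\frac14$ such that $c_1/c^2\ge9$ and
$c\sqrt d/\log d<1$ for $2\le d<d_0$. For $d<d_0$, the assertion concerns
only $j=0$, and $\gamma_0=h_0^*=L(0)=1$.

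Let $d\ge d_0$, and let $j$ be in one of the stated ranges. Then
$j\le d/4\le s/2$ by \eqref{eq:index}. By
Proposition~\ref{prop:Casagrande}, the corresponding part of
Theorem~\ref{thm:growth} applies, and it gives
\[
\frac{L(k)}{L(k-1)}\ge\frac{c_1}{c^2}\,d\ge9d\qquad(1\le k\le j).
\]
By Lemma~\ref{lem:reduction}, both $\gamma_j$ and $h_j^*$ lie between
$\frac12L(j)$ and $\frac32L(j)$. In particular, they are positive. For
$j\ge1$, the same bounds for $j-1$ give
\[
\gamma_j\ge\frac12L(j)\ge\frac{9d}2L(j-1)\ge3d\,\gamma_{j-1},
\]
and likewise for $h_j^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We may assume that $j\ge1$, in which case $s\ge2j$ excludes unimodular
simplices. By Theorem~\ref{thm:main}, the dimension of a polytope with
$\gamma_j\le0$ is bounded in terms of $j$. Each dimension contains only
finitely many reflexive polytopes up to lattice equivalence
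\cite{LagariasZiegler}. A Gorenstein polytope $P$ is determined up to
lattice equivalence by its index $r\le d+1$ and the reflexive polytope $rP$,
so the result follows.
\end{proof}

\subsection{Failure of log-concavity}

We use the six linear forms that appear in Ferroni's example
\cite[Section~6]{Ferroni}. The fibers in that example are intervals, which
collapse over part of the base. We replace them by simplices of high
dimension that never collapse.

\begin{proof}[Proof of Theorem~\ref{thm:not-log-concave}]
For $x=(x_0,x_1,x_2,x_3)$, let $\lambda_1(x),\ldots,\lambda_6(x)$ be the
forms $2x_i$ and $x_0+x_i$ with $1\le i\le3$. For $m\ge1$, let $Q_m$ be the
set of points
\[
(x,y^1,\ldots,y^6)\in\RR_{\ge0}^4\times\bigl(\RR_{\ge0}^{2m+4}\bigr)^6
\]
that satisfy
\[
\sum_{i=0}^3x_i=1,\qquad
\sum_{t=1}^{2m+4}y^l_t=1+m\lambda_l(x)\quad(1\le l\le6).
\]
We use the integer points of its affine hull as the lattice. The right-hand
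sides are positive, so $Q_m$ is combinatorially a product of seven
simplices, of total dimension $d=12m+21$.

At a vertex, exactly one coordinate in each of the seven groups is positive.
The equations express these seven coordinates as integral affine functions
of the others. Hence $Q_m$ is a smooth lattice polytope, and its coordinates
are the lattice distances from its facets. The all-ones vector lies in
$4Q_m$ because $\lambda_l(1,1,1,1)=2$. Thus $Q_m$ is Gorenstein of index
four.

Counting the lattice points over each $x$ gives
\[
L_{Q_m}(k)=
\sum_{\substack{x\in\ZZ_{\ge0}^4\\x_0+\cdots+x_3=k}}\
\prod_{l=1}^6\binom{k+m\lambda_l(x)+2m+3}{2m+3}.
\]
For fixed $k$, Stirling's formula shows that $L_{Q_m}(k)^{1/m}$ converges,
as $m\to\infty$, to
\[
\mu_k=\max_x\prod_{l=1}^6\varphi(\lambda_l(x)),
\qquad
\varphi(a)=\frac{(a+2)^{a+2}}{4a^a},
\]
where $x$ ranges over the same finite set. We have $\varphi(0)=1$,
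$\varphi(1)=27/4$, $\varphi(2)=16$ and $\varphi(4)=729/16$.

Let $e_0,\ldots,e_3$ be the standard basis of $\RR^4$. Up to permutations of
the indices $1,2,3$, the products for $k=1$ and $k=2$ are as follows.
\[
\begin{array}{c|cc|cccc}
x&e_0&e_1&2e_0&e_0+e_1&e_1+e_2&2e_1\\ \hline
\prod_l\varphi(\lambda_l(x))&(27/4)^3&108&4096&108^2&108^2&729
\end{array}
\]
Hence $\mu_1=(27/4)^3>108$ and $\mu_2=108^2$. The point $x=e_1+e_2+e_3$
gives $\mu_3\ge108^3$. Therefore
\[
1=\mu_0<\mu_1<\mu_2<\mu_3\qquad\text{and}\qquad\mu_2^2<\mu_1\mu_3.
\]
Since $d$ grows only linearly in $m$, for $k\le3$ we obtain
\[
h_k^*=\sum_{i=0}^k(-1)^i\binom{d+1}iL_{Q_m}(k-i)=(1+o(1))L_{Q_m}(k).
\]
It follows that $(h_2^*)^2<h_1^*h_3^*$ for all sufficiently large $m$. By
Newton's inequalities, $h^*(Q_m;t)$ is then not real-rooted.
\end{proof}

\subsection{Further questions}

For the second dilate of a unimodular simplex, the hypothesis of
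Lemma~\ref{lem:reduction} fails once $j$ exceeds a constant multiple of
$\sqrt d$. Thus, for Gorenstein polytopes of width two, the range in
Theorem~\ref{thm:main} is the limit of this method up to a logarithmic
factor. A proof of Conjecture~\ref{conj:OT} for all $j$ along these lines
would have to control the cancellation in the formula for $\gamma_j$.

We know of no such example among smooth reflexive polytopes. For the cube
$[-1,1]^d$, the ratio $L(k)/L(k-1)$ is exponential in $d/k$. A positive
answer to the following question would give $\gamma_j>0$ for all smooth
reflexive polytopes and all $j$ up to a constant multiple of $d/\log d$.

\begin{Question}
Is there an absolute constant $\delta>0$ such that every smooth reflexive
polytope $P$ of dimension $d$ satisfies
$L_P(k)\ge e^{\delta d/k}L_P(k-1)$ for all $k\ge1$?
\end{Question}

\end{document}
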